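\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,indentfirst}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\HH}{\langle\bH,\bH\rangle}
\newtheorem{result}{Result}

\begin{document}
\begin{center}
{\Large\bf Bianchi Type-I cosmological models in $f(T)$ gravity with an arbitrary tetrad: from the general solution to the isotropization of the universe}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the Bianchi type-I universes of nonlinear $f(T)$ gravity without imposing any symmetry on the tetrad. The torsion scalar is proved to be homogeneous. The field equations reduce to the Friedmann constraint, the conservation law and the vanishing of the middle eigenvalue of one symmetric matrix, and all the tetrads that alter the usual evolution equations are found explicitly. This gives a sharp condition for isotropization. If the Lorentz factor of the tetrad grows more slowly than the square of the distance, as it always does on a torus, then every universe that expands without bound, with a perfect fluid $-1<\omega<1$ and $1+f_T$ bounded below by a positive constant, becomes isotropic. With exactly quadratic growth the statement is false. On the branch of the diagonal tetrad, under the usual sign conditions, the nonlinear terms reduce the early anisotropy for every choice of reference time if and only if $f_{TT}\le0$.
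\end{abstract}
Pacs numbers: 98.80.-k, 04.50.Kd, 04.20.Jb

\section{Introduction}

The acceleration of the present universe has motivated many modifications of general relativity (GR). One of them starts from the teleparallel form of GR and adds to the action a function $f(T)$ of the torsion scalar. It was applied to inflation by Ferraro and Fiorini \cite{ff} and to dark energy by Bengochea and Ferraro \cite{bf}. The theory is not invariant under local Lorentz transformations of the tetrad \cite{lsb}, so two tetrads with the same metric can lead to different equations. Tamanini and B\"ohmer \cite{tb} showed how much depends on this choice. A conclusion drawn from one tetrad is therefore not yet a prediction of the theory.

This matters for the isotropy of the universe. In GR one asks whether an anisotropic universe becomes isotropic as it expands \cite{ch}, and Wald \cite{wald} proved that a positive cosmological constant has this effect in initially expanding Bianchi models other than type IX. The simplest setting for the same question in $f(T)$ gravity is the Bianchi type-I (BI) model.

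Rodrigues, Salako, Houndjo and Tossa \cite{rsht} studied its locally rotationally symmetric (LRS) case with the diagonal tetrad and a prescribed expansion law. They found an isotropizing solution, proposed an exponential $f(T)$, and concluded that the nonlinear terms make the early universe less anisotropic. With the same kind of tetrad, Paliathanasis, Said and Barrow \cite{psb} and Skugoreva and Toporensky \cite{st} studied the passage from the Kasner to the de Sitter regime for particular functions. Golovnev and Hemida \cite{gh} analysed the diagonal equations for general $f$ and noted that a time-dependent rotation of the tetrad is left undetermined. Coley and van den Hoogen \cite{cv} went beyond the diagonal tetrad by constructing the general connection that shares the BI symmetry.

The work closest to ours is that of Izumi, Gu and Ong \cite{igo}. They boosted the LRS tetrad with a rapidity linear in the axial coordinate and showed that the anisotropy can then be an arbitrary function of time. They also observed that boundary conditions could fix this function. All these studies start from an ansatz for the tetrad or the connection. They leave open which other BI solutions exist, and which condition at infinity restores isotropization.

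In this work we answer both questions with no ansatz. We classify the solutions (Result \ref{R1}), prove rigidity and isotropization for all tetrads of subquadratic growth (Result \ref{R2}), and decide when the nonlinear terms reduce the early anisotropy (Result \ref{R3}). For the LRS model we obtain a criterion for the approach to de Sitter space that needs no growth condition (Result \ref{R4}). Finally, we construct triaxial universes showing that the hypotheses of Results \ref{R2} and \ref{R4} on growth and on rotational symmetry cannot be relaxed (Result \ref{R5}).

Sec.~\ref{s2} fixes the definitions. The field equations for an arbitrary tetrad are obtained in Sec.~\ref{s3} and solved in Sec.~\ref{s4}. Isotropization is treated in Sec.~\ref{s5}, the models that remain anisotropic in Sec.~\ref{s6}, and Sec.~\ref{s7} concludes.

\section{Definitions and equations of motion}\label{s2}

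We use the conventions of \cite{rsht}. The metric is $g_{\mu\nu}=\eta_{ab}e^a{}_\mu e^b{}_\nu$ with $\eta=\diag(1,-1,-1,-1)$, and the Weitzenb\"ock connection is $\Gamma^\alpha_{\mu\nu}=e_a{}^\alpha\partial_\nu e^a{}_\mu$. Its difference from the Levi-Civita connection is the contorsion $K^\alpha{}_{\mu\nu}$, and the torsion is $T^\alpha{}_{\mu\nu}=K^\alpha{}_{\nu\mu}-K^\alpha{}_{\mu\nu}$. With $v^\mu=K^{\mu\beta}{}_\beta$, the superpotential and the torsion scalar are
\begin{align}
2S_\alpha{}^{\mu\nu}&=K^{\mu\nu}{}_\alpha+\delta^\mu_\alpha v^\nu-\delta^\nu_\alpha v^\mu ,\label{S}\\
T&=T^\alpha{}_{\mu\nu}S_\alpha{}^{\mu\nu}=K_{\mu\alpha\nu}K^{\mu\nu\alpha}-v_\mu v^\mu .\label{Tdef}
\end{align}
The gravitational Lagrangian is $F(T)=T+f(T)$. We put
\begin{equation}
\phi=F_T=1+f_T,\qquad U=TF_T-F,\qquad\text{so that}\qquad dU=T\,d\phi .\label{phiU}
\end{equation}
In terms of the Einstein tensor $G^\nu_\mu$, the equations of motion are \cite{lsb,gh}
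\begin{equation}
\phi\,G^\nu_\mu-\tfrac12U\delta^\nu_\mu+2S_\mu{}^{\nu\rho}\partial_\rho\phi=8\pi\mathcal T^\nu_\mu .\label{eom}
\end{equation}
The tetrad enters, apart from the metric and $T$, only through $S_\mu{}^{\nu\rho}$.

All fields are real and smooth. The function $f$ is \emph{nonlinear}, by which we mean that $f_{TT}$ does not vanish identically on any interval. The spacetime is $I\times\mathbb R^3$, with $I$ an interval of time. A flat spin connection on it can be gauged away, so the covariant formulation of the theory is included.

\section{Field equations for the Bianchi type-I model with an arbitrary tetrad}\label{s3}

Consider the general BI metric
\begin{equation}
dS^2=dt^2-g_{ij}(t)\,dx^idx^j .\label{metric}
\end{equation}
Write $g=L^{\mathsf T}L$, where $L(t)$ solves $\dot L=\frac12Lg^{-1}\dot g$ and $V=\det L>0$. Then $\bH=\dot LL^{-1}$ is symmetric, and its eigenvalues are the directional Hubble parameters. We define the expansion, the shear and the anisotropy parameter by
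\begin{equation}
\theta=3H=\tr\bH,\qquad \Sigma=\bH-H\mathbf 1,\qquad \sigma^2=\tfrac12\tr\Sigma^2,\qquad \Delta=\frac{2\sigma^2}{3H^2}.
\end{equation}
For symmetric matrices we use the notation
\begin{equation}
\langle M,M'\rangle=\tr M\,\tr M'-\tr(MM'),\qquad\text{so that}\qquad \HH=6H^2-2\sigma^2 .
\end{equation}

All components refer to the comoving frame $\bar e^0=dt$, $\bar e^i=L^i{}_jdx^j$. On each slice, $X=L(t)x$ are Cartesian coordinates, and $\partial_j$ means $\partial/\partial X^j$. The Einstein tensor has $G^0_i=0$, $G^0_0=\frac12\HH$ and spatial part
\begin{equation}
\bG=\left(\dot\theta+\theta^2-\tfrac12\HH\right)\mathbf 1-\dot\bH-\theta\bH .\label{G}
\end{equation}
The matter is comoving, with $\mathcal T^0_0=\rho$, $\mathcal T^0_i=0$ and $\mathcal T^i_j=-\bP_{ij}(t)$. We assume either that the fluid is perfect, $\bP=p\mathbf 1$, or that the metric and $\bP$ are both diagonal, as in \cite{rsht}. In both cases $\bP$ commutes with $\bG$.

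Every tetrad of (\ref{metric}) has the form
\begin{equation}
e^a=\Lambda^a{}_b(t,x)\,\bar e^b .
\end{equation}
After a constant transformation, $\Lambda$ is a proper orthochronous Lorentz matrix. Nothing else is assumed about it.

\subsection{Homogeneity of the torsion scalar}

Contract (\ref{eom}) with $\partial_\nu\phi$. The superpotential drops out because it is antisymmetric in $\nu\rho$. On a given slice, take axes that diagonalize $\bG$ and $\bP$, with eigenvalues $G_k$ and $p_k$. The spatial components then read
\begin{equation}
\left(\phi\,G_k+8\pi p_k-\tfrac12U\right)\partial_k\phi=0\qquad\text{(no sum)}.
\end{equation}
Suppose that $\partial_k\phi\neq0$ on an open part of the slice. The bracket vanishes there. Differentiating it and using (\ref{phiU}) gives $(G_k-T/2)\,\partial_k\phi=0$. Hence $T=2G_k$ is constant on that open set, and so is $\phi$, which is a contradiction.

Thus $\phi=\phi(t)$. The values of $T$ on a slice form an interval on which $F_T$ is constant. Since $f$ is nonlinear, this interval is a point, and
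\begin{equation}
T=T(t).
\end{equation}

\subsection{The remaining equations}

Let $J_k$ and $N_k$ be the generators of rotations and boosts, with nonzero components $(J_k)^i{}_j=-\epsilon_{ijk}$ and $(N_k)^0{}_k=(N_k)^k{}_0=1$. In the comoving frame the Weitzenb\"ock connection is $\Lambda^{-1}d\Lambda$. Its spatial part defines two real $3\times3$ matrices $m$ and $b$:
\begin{equation}
\Lambda^{-1}\partial_j\Lambda=m_{kj}J_k+b_{kj}N_k .\label{mb}
\end{equation}
The only nonzero Levi-Civita connection forms are $\bar\omega^0{}_i=\bar\omega^i{}_0=\bH_{ij}\bar e^j$. Therefore
\begin{equation}
K^{0i}{}_j=(\bH-b)_{ij},\qquad K^{ij}{}_l=\epsilon_{ijk}m_{kl},\label{K}
\end{equation}
and (\ref{S}) gives
\begin{equation}
S_\alpha{}^{00}=0,\qquad 2S_0{}^{i0}=-\epsilon_{ijk}m_{kj},\qquad
2S_j{}^{i0}=\delta_{ij}\tr(\bH-b)-(\bH-b)_{ij}.
\end{equation}
As was noticed in \cite{igo}, these components contain no time derivative of $\Lambda$.

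The time component and the mixed components of (\ref{eom}) become
\begin{align}
\phi\HH&=U+16\pi\rho ,\label{C}\\
\dot\phi\,(m-m^{\mathsf T})&=0 .\label{A}
\end{align}
In particular $\rho=\rho(t)$. For the spatial components, put $D=V^{-1}\frac{d}{dt}(V\phi\bH)-\dot\phi\,b-8\pi\bP$. By (\ref{G}) and (\ref{C}) they read $(\tr D)\mathbf 1-D=(U+8\pi\rho-8\pi\tr\bP)\mathbf 1$. Solving for $D$, we find
\begin{equation}
\dot\phi\,b=\Pi,\qquad
\Pi\equiv\frac1V\frac{d}{dt}\left(V\phi\bH\right)-8\pi\bP-\left[\tfrac12U+4\pi(\rho-\tr\bP)\right]\mathbf 1 .\label{E}
\end{equation}
Equations (\ref{C})--(\ref{E}) are equivalent to (\ref{eom}). The matrix $\Pi(t)$ is symmetric and depends only on the metric, the matter and $T(t)$. The tetrad $\Lambda=\mathbf 1$, which we call diagonal, has $\Pi=0$ and $T=-\HH$. In the LRS case these are the equations of \cite{rsht}.

On a slice with $\dot\phi\ne0$, both $m$ and $b$ are symmetric and $b$ is constant. For homogeneous connections, this symmetry is the condition obtained in \cite{cv}.

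The matrices $m$ and $b$ must also come from some $\Lambda$. Under the standard identification $N_k\leftrightarrow iJ_k$, the Lorentz algebra is $\mathbb C^3$ with the cross product. Let $Z=m+ib$, with columns $Z_j$. The integrability condition of (\ref{mb}) is
\begin{equation}
\partial_jZ_k-\partial_kZ_j+Z_j\times Z_k=0 .\label{flat}
\end{equation}
Contract its $l$-th component with $\epsilon_{ljk}$. For symmetric $Z$ the derivatives cancel, leaving $\langle Z,Z\rangle=0$. The real part is
\begin{equation}
\langle m,m\rangle=\langle b,b\rangle .\label{mm}
\end{equation}

We now compute (\ref{Tdef}) for symmetric $m$ and $b$. The terms with $\mu=0$ give $-\langle\bH-b,\bH-b\rangle$. In the terms with $\mu=i$, the squares of $K^{i0}{}_0$ cancel because $K^{ij}{}_j=0$. The product $K^{i0}{}_jK^{ij}{}_0$ vanishes because its first factor is symmetric in $ij$ and its second is antisymmetric. What remains is $-K^{ij}{}_kK^{ik}{}_j=\langle m,m\rangle$. Using (\ref{mm}), we get
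\begin{equation}
T=-\HH+2\langle\bH,b\rangle .\label{T}
\end{equation}

Finally, the definition of $\Pi$ and the constraint (\ref{C}) give
\[
\langle\bH,\Pi\rangle=\phi\langle\bH,\dot\bH\rangle+\dot\phi\HH+8\pi\left[\theta\rho+\tr(\bH\bP)\right].
\]
Eliminating $\langle\bH,\dot\bH\rangle$ with the time derivative of (\ref{C}) yields the identity
\begin{equation}
2\langle\bH,\Pi\rangle-\dot\phi\left(T+\HH\right)=16\pi\left[\dot\rho+\theta\rho+\tr(\bH\bP)\right].\label{id}
\end{equation}
On a solution the left side vanishes. This follows from (\ref{E}) and (\ref{T}) if $\dot\phi\neq0$, and from $\Pi=0$ if $\dot\phi=0$. Hence
\begin{equation}
\dot\rho+\theta\rho+\tr(\bH\bP)=0\label{cons}
\end{equation}
holds for every $f$. The conservation law therefore cannot select a function, and in particular it does not single out the exponential form proposed in \cite{rsht}.

\section{General anisotropic models with torsion}\label{s4}

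\subsection{The admissible tetrads}

Fix a slice with $\dot\phi\neq0$ and rotate the axes $E_1,E_2,E_3$ so that $b=\diag(\beta_1,\beta_2,\beta_3)$. Since $b$ is constant, the imaginary part of (\ref{flat}) is algebraic. For $\{j,k,l\}=\{1,2,3\}$ it reads
\begin{equation}
\beta_km_{jj}+\beta_jm_{kk}=0,\qquad \beta_l\,m_{jk}=0\qquad\text{(no sums)}.\label{im}
\end{equation}
We go through the possible nonzero ranks of $b$.

\emph{Rank three.} The entries of $m$ off the diagonal vanish. The three numbers $m_{jj}/\beta_j$ have vanishing pairwise sums, so $m=0$. The real part of (\ref{flat}) then gives $\beta_j\beta_k=0$, a contradiction. This case does not occur.

\emph{Rank two.} Let $\beta_1=0$. Equations (\ref{im}) give $Z_1=0$, $m_{22}=c\beta_2$ and $m_{33}=-c\beta_3$ for some function $c$. Then (\ref{mm}) becomes
\begin{equation}
m_{23}^2=-\beta_2\beta_3\,(1+c^2).
\end{equation}
Thus $\beta_2$ and $\beta_3$ \emph{have opposite signs}, and $m_{23}=h(c)$ is a smooth function of $c$ with $h'^2=-\beta_2\beta_3c^2/(1+c^2)$.

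Equation (\ref{flat}) with $j=1$ gives $\partial_1c=0$. For $(j,k)=(2,3)$ the cross product is parallel to $E_1$, and the other two components are
\begin{equation}
h'\,\partial_2c-\beta_2\,\partial_3c=0,\qquad \beta_3\,\partial_2c+h'\,\partial_3c=0 .
\end{equation}
The determinant of this system is $h'^2+\beta_2\beta_3=\beta_2\beta_3/(1+c^2)\neq0$. Hence $Z$ is constant on the slice, and (\ref{flat}) says that its columns are proportional. A complex symmetric matrix of rank one is $Z=zz^{\mathsf T}$. Writing $z=u+iw$ and integrating (\ref{mb}), we obtain
\begin{equation}
\Lambda=\Lambda_0\exp\left[(mX)\cdot J+(bX)\cdot N\right],\qquad m=uu^{\mathsf T}-ww^{\mathsf T},\quad b=uw^{\mathsf T}+wu^{\mathsf T},\label{rank2}
\end{equation}
where $\Lambda_0$ is constant on the slice. The real vectors $u$ and $w$ are independent because $b$ has rank two.

\emph{Rank one.} Let $\beta_1=s\ne0$ and $\beta_2=\beta_3=0$. Equations (\ref{im}) give $m_{22}=m_{33}=m_{23}=0$, and then (\ref{mm}) gives $m_{12}^2+m_{13}^2=0$. So $Z_2=Z_3=0$, and by (\ref{flat}) the entry $m_{11}$ depends only on $X^1$. Therefore
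\begin{equation}
\Lambda=\Lambda_0\exp\left[sX^1N_1+\chi(X^1)J_1\right]\label{rank1}
\end{equation}
for some function $\chi$.

In all the cases that occur, including $b=0$, the eigenvalues of $b$ taken in increasing order have the middle one equal to zero. Denoting this eigenvalue by $\lambda_{\rm mid}$, we conclude from (\ref{E}) that
\begin{equation}
\lambda_{\rm mid}(\Pi)=0 .\label{mid}
\end{equation}

\subsection{Construction of the solutions}

For the converse, let $Z(t)=m+ib$ be any smooth curve of complex symmetric matrices of rank at most one, and define
\begin{equation}
\Lambda(t,x)=\exp\left[(mX)\cdot J+(bX)\cdot N\right],\qquad X=L(t)x .\label{tet}
\end{equation}
At a fixed time all the exponents commute, so (\ref{mb}) holds with these $m$ and $b$. Equation (\ref{A}) is satisfied and the torsion scalar is (\ref{T}). Hence \emph{the tetrad (\ref{tet}) is a solution whenever (\ref{C}), (\ref{E}) and (\ref{T}) hold}.

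Suppose now that a metric, a fluid and a function $T(t)$ satisfy (\ref{C}), (\ref{cons}) and (\ref{mid}) on an interval where $\dot\phi\neq0$ and $\Pi$ has constant rank. Then
\[
b\equiv\Pi/\dot\phi=\beta_+n_+n_+^{\mathsf T}-\beta_-n_-n_-^{\mathsf T},\qquad \beta_\pm\geq0 .
\]
The nonzero eigenvalues are simple, so they and their unit eigenvectors can be chosen smooth. Take
\begin{equation}
u=\frac{\sqrt{\beta_+}\,n_++\sqrt{\beta_-}\,n_-}{\sqrt2},\qquad
w=\frac{\sqrt{\beta_+}\,n_+-\sqrt{\beta_-}\,n_-}{\sqrt2},\qquad z=u+iw .
\end{equation}
This is the factorization familiar from the compatibility of strains in elasticity \cite{bj}. The matrix $Z=zz^{\mathsf T}$ has imaginary part $b$, so (\ref{E}) holds, and (\ref{id}) gives (\ref{T}). Thus (\ref{tet}) is a solution.

If instead $T$ is constant and $\Pi=0$, the equations are those of GR with rescaled coupling and a cosmological constant. Near a time with $\bH\neq0$, choose a unit vector $n$ with $n\cdot\bH n\neq\theta$ and put $Z=is(t)\,nn^{\mathsf T}$. Then (\ref{T}) can be solved for $s(t)$, and (\ref{tet}) is again a solution. We have proved the following.

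\begin{result}\label{R1}
For every tetrad solving the field equations with a BI metric, $T$ depends only on time and (\ref{C}), (\ref{cons}), (\ref{mid}) hold, with $\Pi=0$ whenever $\dot\phi=0$. On each slice with $\Pi\neq0$ the tetrad is (\ref{rank2}) or (\ref{rank1}). Conversely, these conditions are sufficient for the existence of a tetrad on every interval where $\dot\phi\neq0$ and $\Pi$ has constant rank, and locally on every interval where $T$ is constant and $\bH\neq0$.
\end{result}

In an expanding universe these two kinds of intervals fill an open dense set of times. We do not enumerate the tetrads on slices with $\Pi=0$, since they do not alter the evolution equations. The six equations $\Pi=0$ of the diagonal tetrad are replaced, for the theory as a whole, by the single equation (\ref{mid}).

\subsection{The LRS and isotropic cases}

Let $dS^2=dt^2-A^2dx^2-B^2(dy^2+dz^2)$ and $\bP=\diag(p_x,p_y,p_y)$. Then $\Pi=\diag(\Pi_x,\Pi_y,\Pi_y)$, and (\ref{mid}) is simply $\Pi_y=0$. With $H_x=\dot A/A$, $H_y=\dot B/B$ and $Y=\phi H_y$, this equation and (\ref{C}) become
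\begin{equation}
2\dot Y=\tfrac12U-\frac{3Y^2}{\phi}-8\pi p_x,\qquad
Y\,(H_x-H_y)=\dot Y+4\pi(\rho+p_x).\label{lrs}
\end{equation}
Conversely, assume (\ref{lrs}), (\ref{cons}) and $H_y\neq0$. Put $s=(T+\HH)/(4H_y)$ and $Z=\diag(is,0,0)$. Then (\ref{T}) holds, and (\ref{id}) gives $\Pi_x=\dot\phi s$ at all times. So (\ref{tet}) is a global solution. It is the tetrad of Izumi, Gu and Ong \cite{igo}. We have thus shown that their ansatz already produces \emph{every} LRS metric of the theory with $H_y\neq0$.

For the flat Friedmann--Robertson--Walker (FRW) metric with a perfect fluid, $\Pi$ is a multiple of the identity. Then (\ref{mid}) forces $\Pi=0$, whatever the tetrad.

\section{Isotropization}\label{s5}

\subsection{The condition at infinity}

Let $\gamma=\Lambda^0{}_0$ be the Lorentz factor of the tetrad relative to the comoving observers. We call the tetrad \emph{subquadratic} if, at each fixed time,
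\begin{equation}
\gamma(t,x)=o(|x|^2)\qquad\text{as }|x|\to\infty .\label{sub}
\end{equation}
No uniformity in time is required. A smooth tetrad on a three-torus lifts to a periodic one and is subquadratic.

The Euclidean operator norm of a Lorentz matrix satisfies $\gamma\le\|\Lambda\|\le2\gamma$, and the constant factor $\Lambda_0$ does not affect the order of growth. For (\ref{rank1}), $\gamma$ grows like $e^{|sX^1|}$.

For (\ref{rank2}), along a ray $X=\tau X_0$ we have $\Lambda=\Lambda_0e^{\tau\Omega}$, where $\Omega$ corresponds to the complex vector $\zeta=(z\cdot X_0)z$. Since $u$ and $w$ are independent, $z\cdot X_0$ takes every complex value. If $z\cdot z\neq0$, choose $X_0$ so that $\zeta\cdot\zeta=-1$. Then $\Omega$ is conjugate to a unit boost and $\|e^{\tau\Omega}\|\geq e^\tau$. If $z\cdot z=0$, every nonzero $\Omega$ generates a null rotation, with $\Omega^2\ne0$ and $\Omega^3=0$. Then $\gamma=O(|x|^2)$, and $\gamma$ grows like $\tau^2$ along such a ray.

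None of these tetrads satisfies (\ref{sub}). Hence a subquadratic solution has $\Pi=0$ at all times. Where $\dot\phi\neq0$ it also has $b=0$ and $T=-\HH$.

Now let the fluid be perfect, with $H(\rho+p)\neq0$, and let $O$ be the set of times with $\dot T\neq0$. Since $f$ is nonlinear, $\dot\phi\neq0$ on a dense subset of $O$. Therefore $T=-\HH$ on $O$, and (\ref{C}) becomes $16\pi\rho=F-2TF_T$. Its derivative is
\begin{equation}
\left(F_T+2TF_{TT}\right)\dot T=-16\pi\dot\rho=48\pi H(\rho+p).\label{Tdot}
\end{equation}
By continuity, (\ref{Tdot}) holds on the closure of $O$, where it implies $\dot T\neq0$. So $O$ is both open and closed in $I$. Either $T$ is constant throughout, or the equations of the diagonal tetrad hold throughout. For the flat FRW metric the same argument applies without (\ref{sub}).

\subsection{The late universe}

For a perfect fluid, the trace-free part and the trace of $\Pi=0$ give, with (\ref{C}),
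\begin{equation}
V\phi\,\Sigma=\text{const},\qquad \frac{d}{dt}(\phi H)=-\phi\sigma^2-4\pi(\rho+p).\label{first}
\end{equation}
These equations are known for the diagonal tetrad (see \cite{st,gh}). Introduce the constant $C^2=V^2\phi^2\sigma^2$ and the function
\begin{equation}
Q=\phi^2\HH=6(\phi H)^2-\frac{2C^2}{V^2}.\label{Q}
\end{equation}
From (\ref{first}) and (\ref{cons}) we obtain, the second relation being valid when $Q\neq0$,
\begin{equation}
\dot Q=-48\pi\phi H(\rho+p)=16\pi\phi\,\dot\rho,\qquad \frac{\Delta}{2-\Delta}=\frac{2C^2}{V^2Q}.\label{Qdot}
\end{equation}

Take $p=\omega\rho$ with $\rho>0$ and a constant $-1<\omega<1$, so that $\rho\propto V^{-1-\omega}$. Suppose that $H>0$, $V\to\infty$ and $\phi\geq\phi_{\min}>0$. Then $Q$ decreases, and by (\ref{Q}) its limit is not negative. Integrating (\ref{Qdot}) back from infinite volume gives $Q\geq16\pi\phi_{\min}\rho>0$. Hence $\Delta<2$ and
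\begin{equation}
\Delta\leq\frac{C^2}{4\pi\phi_{\min}\,\rho V^2}\propto V^{\omega-1}.\label{rate}
\end{equation}
It follows that $\int|\sigma|\,dt=\int(\Delta/6)^{1/2}\,d\ln V$ is finite, so that $V^{-2/3}g_{ij}$ converges. We summarize.

\begin{result}\label{R2}
Let $f$ be any nonlinear function, and let a subquadratic tetrad solve the field equations with a BI metric. Then $\Pi=0$. If the fluid is perfect, the following hold.

(a) If $H(\rho+p)\neq0$, then either the metric obeys the equations of the diagonal tetrad at all times, or $T$ is constant. For the flat FRW metric this is true for every tetrad.

(b) If $p=\omega\rho$, $\rho>0$, $-1<\omega<1$, $H>0$, $V\to\infty$ and $1+f_T\geq\phi_{\min}>0$, then the universe isotropizes at the rate (\ref{rate}).
\end{result}

The lower bound on $1+f_T$ cannot simply be dropped. For $F\propto T^2$ and radiation there are power-law solutions with constant $\Delta$ and $\phi\to0$ \cite{gh}.

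\subsection{The early universe}

In \cite{rsht} the linear and the nonlinear theory are given the same scale factors, hence the same $\Delta$, and the required fluids are compared. Here we fix the fluid and compare the geometries.

Take a solution on the branch of the diagonal tetrad, with a barotropic perfect fluid, $\rho+p>0$ and $H>0$. Assume the usual signs
\begin{equation}
T<0,\qquad F_T>0,\qquad F_T+2TF_{TT}>0 .\label{signs}
\end{equation}
Choose a reference time $t_0$, with values $\rho_0$, $\phi_0$ and $Q_0$. We remove the nonlinear terms by replacing $F$ with its tangent line at $T(t_0)$. This gives GR with the same effective gravitational and cosmological constants at $t_0$, and the same data $V$, $\bH$, $\rho$ satisfy its constraint.

The two universes have the same $C$ and the same $\rho(V)$. At equal volume, (\ref{Qdot}) gives
\begin{equation}
Q=Q_0+16\pi\int_{\rho_0}^{\rho}\phi\,d\rho',\qquad Q_{GR}=Q_0+16\pi\phi_0(\rho-\rho_0),
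\end{equation}
and both are positive in the past, where $\rho>\rho_0$. Therefore
\begin{equation}
\frac{\Delta}{2-\Delta}=\frac{\Delta_{GR}}{2-\Delta_{GR}}\left[1+\frac{16\pi}{Q_{GR}}\int_{\rho_0}^{\rho}(\phi-\phi_0)\,d\rho'\right]^{-1}.\label{comp}
\end{equation}
By (\ref{Tdot}),
\begin{equation}
\frac{d\phi}{d\rho}=-\frac{16\pi f_{TT}}{F_T+2TF_{TT}} .
\end{equation}
If $f_{TT}\le0$ along the solution, the integral in (\ref{comp}) is not negative. If $f_{TT}>0$ at $t_0$, it is negative just before $t_0$, and at all earlier times if this sign persists. This proves the next statement.

\begin{result}\label{R3}
For an anisotropic solution satisfying (\ref{signs}), the inequality $\Delta\le\Delta_{GR}$ holds at all earlier volumes and for every reference time if and only if $f_{TT}\le0$ along the solution. If $f_{TT}>0$ along the solution, then $\Delta>\Delta_{GR}$ at all earlier volumes.
\end{result}

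As an example, take the function $f=T_0+T_1e^T$ of \cite{rsht}. For $0<|T_1|\le1$ and $T<0$, the conditions (\ref{signs}) hold, because $-2e^{-3/2}\le(1+2T)e^T<1$. In the present sense, this model reduces the early anisotropy when $T_1<0$ and \emph{increases} it when $T_1>0$.

\subsection{The LRS model without a condition at infinity}

Consider an LRS solution on $[t_0,\infty)$, with any tetrad and a possibly anisotropic fluid. Assume that $H_y>0$ and that
\begin{equation}
\rho\to\rho_*,\qquad \rho+p_x\to0 .\label{dil}
\end{equation}
This covers both diluting matter and the dark energy of \cite{rsht}. Assume also that $T$ stays in a compact interval on which $\phi>0$ and $U+16\pi\rho_*>0$.

Suppose that $T\to T_*$, and put $Y_*=[\phi_*(U_*+16\pi\rho_*)/6]^{1/2}$, where starred values are taken at $T_*$. Fix a small $\varepsilon>0$. At late times, the first equation (\ref{lrs}) bounds $\dot Y$ below by a positive constant for $0<Y\le Y_*-\varepsilon$, and above by a negative constant for $Y\ge Y_*+\varepsilon$. Hence $Y\to Y_*$, and then $\dot Y\to0$. The second equation (\ref{lrs}) gives $H_x-H_y\to0$.

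Conversely, suppose that $H_x$ and $H_y$ tend to the same value $H_*>0$. The limit points of $T(t)$ form an interval, on which (\ref{C}) gives $6H_*^2F_T-U=16\pi\rho_*$. If this interval were not a point, differentiation would give $(6H_*^2-T)f_{TT}=0$ on it, contrary to nonlinearity.

\begin{result}\label{R4}
Under the assumptions of this subsection, and for every tetrad, $H_x$ and $H_y$ tend to a common positive value if and only if the torsion scalar converges.
\end{result}

Both possibilities occur, because $T(t)$ can be prescribed in (\ref{lrs}). This is the freedom found in \cite{igo}.

\section{Reconstruction of Bianchi type-I models that remain anisotropic}\label{s6}

We now fix $f$ and reconstruct the tetrad from the desired anisotropy. Let $T_*$ be a point with
\begin{equation}
\phi_*>0,\qquad U_*>0,\qquad f_{TT}(T_*)\neq0 .\label{star}
\end{equation}
Such points exist arbitrarily close to any vacuum de Sitter solution of the diagonal equations with $\phi>0$, where $U=6H^2\phi$. The fluid is perfect, with $p=\omega\rho$, $\rho>0$ and $-1<\omega<1$.

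\subsection{Tetrads of quadratic growth}

Put $H_*=(U_*/6\phi_*)^{1/2}$ and assume in addition that $F\ne2TF_T$ at $T_*$. This is equivalent to $T_*+6H_*^2\neq0$. We look for a solution with
\[
\bH=\diag(H+\sigma,\,H,\,H-\sigma),
\]
where $\sigma(t)>0$ is prescribed. With $W=\phi H$, the constraint reads
\begin{equation}
\frac{6W^2}{\phi}-2\phi\sigma^2-U=16\pi\rho .
\end{equation}
It holds at $(T,W,\sigma,\rho)=(T_*,\phi_*H_*,0,0)$. There the $T$-derivative of the left side is $-f_{TT}(T_*+6H_*^2)\neq0$, so nearby it defines a smooth function $T(W,\sigma,\rho)$. We impose $\tr\Pi=0$ and conservation:
\begin{equation}
\dot W=-\phi\sigma^2-4\pi(1+\omega)\rho,\qquad \dot\rho=-3(1+\omega)\frac{W}{\phi}\rho,\qquad W(0)=\phi_*H_* .
\end{equation}
While the solution stays near the starting point, $\rho$ decays exponentially, and $|W-W(0)|$ is bounded by a constant times $\rho(0)+\int_0^\infty\sigma^2dt$. If this quantity and $\sup\sigma$ are small, the solution therefore stays near that point for all $t\geq0$. These conditions allow $\limsup\sigma>0$: take a small positive square-integrable function and add bumps of a fixed small height with summable widths. Then $\Delta$ does not tend to zero.

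It remains to find the tetrad. We have $\Pi=\diag(\varpi,0,-\varpi)$ with $\varpi=V^{-1}\frac{d}{dt}(V\phi\sigma)$, and (\ref{id}) gives
\begin{equation}
\varpi=\dot\phi\,s,\qquad s\equiv-\frac{T+\HH}{4\sigma}.
\end{equation}
The function $s$ is smooth and never zero. Choose
\begin{equation}
z=\sqrt{|s|/2}\,\left[(E_1+E_3)+i\,{\rm sgn}(s)\,(E_1-E_3)\right].
\end{equation}
Then $Z=zz^{\mathsf T}$ has $b=\diag(s,0,-s)$, and (\ref{E}) and (\ref{T}) hold. So (\ref{tet}) is a solution for all $t\ge0$. Since $z\cdot z=0$, its Lorentz factor is $O(|x|^2)$ on each slice.

\subsection{Permanent anisotropy with a converging torsion scalar}

Now assume only (\ref{star}). Choose any $T(t)\to T_*$ with $\dot T\neq0$ and $\dot T\to0$, and a constant $Y_2$ with $0<Y_2<(\phi_*U_*/6)^{1/2}$. For large $t$, define $\theta$ and $\rho>0$ by
\begin{equation}
\theta=\frac{U/2+4\pi(1-\omega)\rho}{Y_2},\qquad \dot\rho=-(1+\omega)\theta\rho .
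\end{equation}
Then $\theta\to U_*/(2Y_2)>0$, while $\rho$ and $\dot\rho$ tend to zero. Define $Y_1>Y_3$ by
\begin{equation}
Y_1+Y_3=\phi\theta-Y_2,\qquad Y_1Y_3=Y_2^2+4\pi(1+\omega)\phi\rho .
\end{equation}
For large $t$ these numbers are real and distinct. They tend to $rY_2$ and $Y_2/r$, where $r>1$ solves
\[
1+r+\frac1r=\frac{\phi_*U_*}{2Y_2^2},
\]
and their time derivatives tend to zero.

Take the diagonal metric with $H_i=Y_i/\phi$. Its expansion is $\theta$, and
\[
\phi^2\HH=2Y_2(Y_1+Y_3)+2Y_1Y_3=\phi\,(U+16\pi\rho),
\]
so (\ref{C}) and (\ref{cons}) hold. The matrix $\Pi$ is diagonal, with entries
\begin{equation}
\Pi_i=\dot Y_i+\theta\,(Y_i-Y_2).
\end{equation}
At late times $\Pi_1>0$, $\Pi_2=0$, $\Pi_3<0$ and $\dot\phi\neq0$. Result \ref{R1} then supplies a smooth tetrad on a whole half-line of time. The anisotropy parameter has the limit
\begin{equation}
\Delta=2-\frac{3\HH}{\theta^2}\longrightarrow 2-\frac{12Y_2^2}{\phi_*U_*},
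\end{equation}
which takes every value in $(0,2)$ as $Y_2$ varies.

\begin{result}\label{R5}
Let $f$ have a point $T_*$ satisfying (\ref{star}), and let $-1<\omega<1$.

(a) If $F\neq2TF_T$ at $T_*$, there are solutions with $\gamma=O(|x|^2)$ that satisfy all the other hypotheses of Result \ref{R2}(b) and do not isotropize. Thus $o(|x|^2)$ cannot be replaced by $O(|x|^2)$ in (\ref{sub}).

(b) For every $\Delta_*\in(0,2)$ there are triaxial solutions with $\rho\to0$, $T\to T_*$ and $\Delta\to\Delta_*$, whose limiting Hubble parameters are positive and satisfy $H_2^2=H_1H_3$. Thus Result \ref{R4} fails without rotational symmetry.
\end{result}

\section{Conclusion}\label{s7}

We have solved the BI model of nonlinear $f(T)$ gravity for an arbitrary real tetrad. Homogeneity of the torsion scalar, usually assumed, follows from the field equations. What remains is the Friedmann constraint, the conservation law and the condition $\lambda_{\rm mid}(\Pi)=0$. Apart from the rank-one family that contains the boosts of \cite{igo}, the evolution equations can be altered only by the rank-two family (\ref{rank2}).

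Whether the universe isotropizes depends on the tetrad at spatial infinity, and the threshold is quadratic growth of its Lorentz factor. Below this threshold, and in particular on a torus, the isotropization found in \cite{rsht} for one expansion law and one tetrad holds for every nonlinear $f$ and every tetrad, under the hypotheses of Result \ref{R2}. At the threshold it fails. With no condition at infinity, the anisotropy can tend to any value in $(0,2)$ even though the matter dilutes and $T$ converges. On the branch of the diagonal tetrad, the effect of the nonlinear terms on the early anisotropy is decided by the sign of $f_{TT}$.

These results concern metrics that are exactly of type I. They make no claim about stability under inhomogeneous perturbations of the metric.

\end{document}
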